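\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\dv}{{\rm div}\,}

\begin{document}
\title{PHASE DYNAMICS OF A BOSE CONDENSATE\\ IN THE STRONG-COUPLING LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time phase dynamics that follows from Stoof's strong-coupling Fokker-Planck equation, without linearizing it. We consider both trapped and homogeneous gases. For an arbitrary harmonic trap, with position-dependent damping and a macroscopic thermal cloud, we prove that the condensate phase becomes a Brownian motion in the limit of a large atom number. For a homogeneous lattice gas we obtain upper and lower bounds on the coherence time that are proportional to the volume and valid at any coupling. At low temperature we find the coherence function in the thermodynamic limit, uniformly in time and with an error of order $T^2$. This gives the first correction to the Schawlow-Townes linewidth of the condensate: the condensate number must be replaced by the total number of atoms minus the Hartree-Fock thermal cloud. Finally, we show that the time needed to order the phase can grow quadratically with the size of the gas.
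\end{abstract}

\section{Introduction}
Stochastic field equations have become a standard tool for Bose gases at nonzero temperature, because they contain the growth, the damping and the fluctuations of a condensate in a single description. Their microscopic basis is the Fokker-Planck equation presented in Stoof's course \cite{stoof}, which is also used in a projected form \cite{gd}. In the weak-coupling limit it reduces to the equation for a single-mode laser. Experiments, however, are usually in the strong-coupling limit, where the interaction mixes many states of the trap. There the course identifies the stationary state and leaves the dynamics to numerical work. It treats the spreading of the global phase separately, for an isolated condensate, following Lewenstein and You \cite{ly}.

Much has since been learned about the phase by approximate methods. Jaksch {\it et al.} \cite{jaksch} and Graham \cite{graham} used single-mode models. Graham found that the coherence of $N_0$ condensate atoms with dimensionless damping $\gamma$ decays at the Schawlow-Townes rate
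\begin{equation}\label{ST}
D_{\rm ST}=\frac{T}{2N_0}\left(\gamma+\frac1\gamma\right),
\end{equation}
where $\hbar=k_B=1$. Stochastic hydrodynamic equations were derived by Duine and Stoof \cite{duine}, and the linearized theory of an extended condensate was given by Amelio and Carusotto \cite{ac}. For isolated gases there is the kinetic theory of Sinatra, Castin and Witkowska \cite{scw}. For purely relaxational $O(n)$ models, field theory predicts a relaxation time proportional to the volume \cite{niel} and provides formal one-loop selfenergies \cite{ts}.

Exact results are more restricted. Exponential convergence to equilibrium has been proved in a convex setting \cite{lmw} and in a one-dimensional trap \cite{bdf}, but these results do not give the linewidth. Brownian motion of the phase was proved by Bertini, Giacomin and Poquet for mean-field rotators \cite{bgp}. The closest work is that of Zane and Lucas \cite{zl}. For overdamped soft rotors with all-to-all coupling, they bound the diffusion constant between expressions that involve the squared order parameter and the mean squared rotor length. In such models all other excitations relax in a time of order one. In a large gas with local interactions this is not so, because the phonons become arbitrarily slow and vortex states may be metastable.

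In this paper we show that the phase dynamics can be determined without any estimate of these slow relaxation rates. In section \ref{FP} we derive a family of Ward identities. In section \ref{PD} we use them to construct approximate eigenfunctions of the full Fokker-Planck operator, whose errors are equal-time averages. This gives the Brownian law (\ref{trap}) in a trap, the bounds (\ref{volume}) in the thermodynamic limit, and our main result (\ref{main}). The latter shows that equation (\ref{ST}) already fails at first order in the temperature, and corrects it. In section \ref{CF} we turn to the ordering of the phase. Our use of divergence-free flows is inspired by the Dirichlet and Thomson principles for nonreversible diffusions \cite{lms,hmw}.

\section{Fokker-Planck equation}\label{FP}
We first write the dynamics in a form that treats its Hamiltonian and dissipative parts together. We then work out the consequences of the $U(1)$ symmetry.

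\subsection{Strong-coupling limit}
We keep the reservoir of high-energy atoms at a fixed temperature $T=1/\beta$ and chemical potential $\mu$. The strong-coupling equation of reference \cite{stoof}, with its fluctuation-dissipation theorem, is then equivalent to
\begin{gather}
d\phi=-(i+\Gamma)\frac{\delta F}{\delta\phi^*}\,dt+\sqrt{2T\Gamma}\,dW,\label{sgpe}\\
F[\phi]=(\phi|(h-\mu)\phi)+\frac g2\int d{\bf x}\,|\phi({\bf x})|^4 .
\end{gather}
Here $h$ is the real one-particle hamiltonian, $g>0$, and $W$ is a standard complex Wiener process. The field has finitely many modes, defined by an energy cutoff or by a lattice. The operator $\Gamma$ is multiplication by $\gamma({\bf x})=i\beta\Sigma^K({\bf x},{\bf 0})/4>0$, projected on these modes. Brackets $\langle\cdot\rangle$ denote averages over the stationary distribution, which is proportional to $e^{-\beta F}$, and $\|f\|^2=\langle|f|^2\rangle$.

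We regard the fields as a real vector space with the product $\phi\cdot\chi={\rm Re}(\phi|\chi)$, and write $J$ for multiplication of a field by $i$. Thus $J$ is antisymmetric and $\nabla F=2\delta F/\delta\phi^*$. Observables may be complex. Their gradients then lie in the complexification of this space, whose imaginary unit is distinct from $J$. For such a vector $X$ and a positive operator $A$ we put $|X|_A^2=X^*\cdot AX$ and $\|X\|_A^2=\langle|X|_A^2\rangle$. All trial observables below are locally Lipschitz and, together with their gradients, polynomially bounded.

With $\dv X=\nabla\cdot X-\beta X\cdot\nabla F$, partial integration reads $\langle w\,\dv X\rangle=-\langle X\cdot\nabla w\rangle$. Observables evolve with the contraction semigroup $e^{t\cL}$, where $\cL f=(T/2)\dv[(\Gamma-J)\nabla f]$. In the weak form that we use throughout,
\begin{equation}\label{form}
-\langle w^*\cL f\rangle=\frac T2\langle\nabla w^*\cdot(\Gamma-J)\nabla f\rangle .
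\end{equation}
In particular, $\cE(w)\equiv-{\rm Re}\langle w^*\cL w\rangle=(T/2)\|\nabla w\|_\Gamma^2$. It is convenient to introduce
\begin{equation}
\alpha=\frac{\Gamma}{1+\Gamma^2},\qquad s=\frac1{1+\Gamma^2}.
\end{equation}
Since $J$ commutes with $\Gamma$, we have
\begin{equation}\label{alg}
(\Gamma\mp J)^{-1}=\alpha\pm sJ,\qquad |(\Gamma\pm J)X|_{1/\Gamma}=|X|_{1/\alpha}.
\end{equation}

\subsection{Ward identities}
We say that $f$ has charge $\ell$ if $f[e^{i\theta}\phi]=e^{i\ell\theta}f[\phi]$. Because $F$ is invariant, $\dv(fJ\phi)=J\phi\cdot\nabla f=i\ell f$. This identity corresponds to rotating all atoms rigidly, which is inefficient if many of them are hardly coupled to the condensate.

To improve on it, we take any real symmetric one-particle operator $C$. The antisymmetry of $JC$ gives
\[
\dv(fJC\nabla F)=(JC\nabla F)\cdot\nabla f=T\,\dv(JC\nabla f).
\]
Consequently,
\begin{equation}\label{ward}
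\dv X_f=i\ell f,\qquad X_f=J\Big(fy+\frac T2C\nabla f\Big),\qquad y=\phi-C\frac{\delta F}{\delta\phi^*}.
\end{equation}
The fluctuations of $y$ are known exactly. Partial integration gives $\langle\phi_i^*\,\partial F/\partial\phi_j^*\rangle=T\delta_{ij}$, and shows that the covariance of $\delta F/\delta\phi^*$ is $Th_{\rm HF}$. Here $h_{\rm HF}=h-\mu+2g\langle|\phi({\bf x})|^2\rangle$ is the Hartree-Fock hamiltonian. Hence
\begin{equation}\label{HF}
\langle yy^\dagger\rangle=\langle\phi\phi^\dagger\rangle-2TC+TCh_{\rm HF}C,\qquad h_{\rm HF}\ge0 .
\end{equation}

\section{Phase diffusion}\label{PD}
We now convert these static identities into statements about the dynamics. The first two subsections hold for any trap, coupling and temperature. We then apply them to trapped and homogeneous gases.

\subsection{Approximate eigenfunctions}
Let $f$ have charge $\ell\ne0$, let $R>0$, and define
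\begin{equation}\label{Z}
D=\frac T{2R},\qquad Z=\nabla f-\frac{i\ell}R(\alpha+sJ)X_f,\qquad \delta^2=\frac R{\ell^2}\|Z\|_{1/\alpha}^2 .
\end{equation}
Then $(\Gamma-J)\nabla f=(\Gamma-J)Z+i\ell X_f/R$. Inserting this in equation (\ref{form}) and using the Ward identity, we find for $r=(\cL+\ell^2D)f$ that
\begin{equation}\label{res}
\langle w^*r\rangle=-\frac T2\langle\nabla w^*\cdot(\Gamma-J)Z\rangle,\qquad
|\langle w^*r\rangle|\le|\ell|\,\delta\sqrt{D\cE(w)} .
\end{equation}
The difference $w_t=e^{t\cL}f-e^{-\ell^2Dt}f$ vanishes at $t=0$ and obeys $\dot w_t=\cL w_t+e^{-\ell^2Dt}r$. Therefore
\[
\frac12\frac{d}{dt}\|w_t\|^2\le-\cE(w_t)+|\ell|\,\delta\,e^{-\ell^2Dt}\sqrt{D\cE(w_t)} .
\]
We first maximize the right-hand side over $\cE$ and integrate. We then integrate the inequality as it stands and apply the Schwarz inequality. This yields, respectively,
\begin{equation}\label{first}
\sup_{t\ge0}\big\|e^{t\cL}f-e^{-\ell^2Dt}f\big\|\le\frac\delta2,\qquad
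\int_0^\infty dt\,\cE(w_t)\le\frac{\delta^2}2 .
\end{equation}

For correlation functions we can gain a power of $\delta$ by also using a left eigenfunction. Take $\ell=1$ and let $\tilde f[\phi]=f[\phi^*]^*$. Conjugation of the field reverses the sign of $J$ and turns $\cL$ into $\cL^\dagger$. It follows that $\tilde Z=\nabla\tilde f-(i/R)(\alpha-sJ)X_{\tilde f}$ has the same norm as $Z$. The estimates above thus hold for $\tilde f$ and $\tilde r=(\cL^\dagger+D)\tilde f$ with the same $\delta$. Solving the equation of motion for $\langle\tilde f^*w_t\rangle$ gives
\[
\langle\tilde f^*w_t\rangle=\int_0^tdt'\,e^{-D(t-t')}\langle\tilde r^*w_{t'}\rangle+te^{-Dt}\langle\tilde f^*r\rangle .
\]
By equations (\ref{res}) and (\ref{first}) the integral is at most $\delta^2/2$. In the last term we substitute $(\Gamma+J)\nabla\tilde f=(\Gamma+J)\tilde Z+iX_{\tilde f}/R$ and use $\langle X_{\tilde f}^*\cdot\nabla f\rangle=i\langle\tilde f^*f\rangle$, to obtain
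\[
\langle\tilde f^*r\rangle=-\frac T2\langle[(\Gamma+J)\tilde Z]^*\cdot Z\rangle-D\delta',\qquad
\delta'=\langle\tilde f^*f\rangle-\frac1R\langle X_{\tilde f}^*\cdot(\alpha+sJ)X_f\rangle .
\]
Since $\Gamma\le1/\alpha$, the modulus of this expression is at most $D(\delta^2+|\delta'|)$.

Finally, let $u$ be a normalized observable within a distance $d$ of both $f$ and $\tilde f$. With $E_t=e^{t\cL}-e^{-Dt}$, we expand $\langle u^*E_tu\rangle$ around $\langle\tilde f^*E_tf\rangle$. The two cross terms are each at most $d\delta/2$, and the remaining term is at most $2d^2$. In total,
\begin{equation}\label{second}
\sup_{t\ge0}\big|\langle u^*e^{t\cL}u\rangle-e^{-Dt}\big|\le2\delta^2+3d^2+|\delta'| .
\end{equation}

\subsection{Coherence time}
Even if there is no small parameter, we can bound the coherence time $\tau={\rm Re}\int_0^\infty dt\,\langle u^*e^{t\cL}u\rangle$ of a normalized observable $u$ of charge one. For finitely many modes the quartic confinement gives a spectral gap, whose size we do not need. Thus $w=-\cL^{-1}u$ exists and $\tau={\rm Re}\langle u^*w\rangle=\cE(w)$.

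On the one hand, equations (\ref{form}) and (\ref{alg}) imply
\[
1=-\langle u^*\cL w\rangle\le(T\tau/2)^{1/2}\|\nabla u\|_{1/\alpha}.
\]
On the other hand, the Ward identity with $C=0$ gives $\tau\le|\langle u^*J\phi\cdot\nabla w\rangle|$. With $2S=\phi\cdot s\phi-\langle|u|^2\phi\cdot s\phi\rangle$ we can write
\begin{equation}\label{split}
uJ\phi=(\Gamma+J)\nabla(uS)+u\,\Gamma(\alpha J-s)\phi-S(\Gamma+J)\nabla u .
\end{equation}
The first term contributes $-(2/T)\langle u^*S\cL w\rangle=(2/T)\langle|u|^2S\rangle=0$. For the other two we use the Schwarz inequality and $|\Gamma(\alpha J-s)\phi|_{1/\Gamma}=|\phi|_\alpha$. The result is
\begin{equation}\label{tau}
\frac{2}{T\|\nabla u\|_{1/\alpha}^2}\le\tau\le\frac2T\Big(\|u\phi\|_\alpha+\|S\nabla u\|_{1/\alpha}\Big)^2 .
\end{equation}

\subsection{Trapped gas}
Let $h$ describe a three-dimensional harmonic trap with arbitrary frequencies. We fix $\mu$ above its ground-state energy, and take $\gamma({\bf x})$ to lie between two positive constants. The modes are those below a cutoff $\Lambda$, with projector $\Pi$. We consider the limit
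\begin{equation}\label{limit}
g\to0,\qquad\Lambda\to\infty,\qquad T,\Lambda=O(g^{-1/3}).
\end{equation}
The functional
\[
G[v]=(v|(h-\mu)v)+\frac12\int d{\bf x}\,|v({\bf x})|^4
\]
has a positive minimizer $\psi$ that is unique up to a phase \cite{lsy}. The condensate density is $n_0({\bf x})=\psi^2({\bf x})/g$, so $gN_0$ is fixed but arbitrary. The limit (\ref{limit}) includes temperatures of the order of the critical one, where the thermal modes of $\phi$ also contain of order $1/g$ atoms.

We first determine the equilibrium state. The field $v=\sqrt g\,\phi$ has the weight $e^{-G/gT}$. We compare it with the gaussian field $\xi$ of covariance $gT\Pi h^{-1}$. From $\Pi h^{-1}\le e\int_{1/\Lambda}^\infty dt\,e^{-th}$ and the free heat kernel bound we have $\langle|\xi({\bf x})|^2\rangle=O(gT\Lambda^{1/2})$, uniformly in ${\bf x}$. The density of states of the trap then gives
\begin{equation}\label{xi}
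\begin{gathered}
\langle(\xi|\xi)\rangle=O(gT\Lambda^2)=O(1),\qquad
\langle(\xi|h^{-1}\xi)\rangle=O(gT\Lambda)\to0,\\
\int d{\bf x}\,\langle|\xi({\bf x})|^4\rangle=O(g^2T^2\Lambda^{5/2})\to0 .
\end{gathered}
\end{equation}

Talagrand's inequality \cite{tal} states that if $v$ has relative entropy ${\cal S}$ with respect to $\xi$, then the two can be realized jointly as $v=\xi+\chi$ with $\langle(\chi|h\chi)\rangle\le gT{\cal S}$. We put $U[v]=G[v]-(v|hv)$. The Gibbs variational principle, with the trial field $\xi+\Pi\psi$, then gives
\[
\langle(\chi|h\chi)+U[\xi+\chi]\rangle\le(\Pi\psi|h\Pi\psi)+\langle U[\xi+\Pi\psi]\rangle .
\]
After cancelling $-\mu\langle(\xi|\xi)\rangle$, the right-hand side tends to $G[\psi]$. On the left we use, for any small $\kappa>0$,
\[
2\mu|(\xi|\chi)|\le\kappa(\chi|h\chi)+\frac{\mu^2}\kappa(\xi|h^{-1}\xi),
\]
and the pointwise bound $|\xi+\chi|^4\ge(1-\kappa)|\chi|^4-K_\kappa|\xi|^4$. The confinement implies $G\ge G_+/2-K$ for a constant $K$, where $G_+$ is $G$ at $\mu=0$. Hence $\langle G_+[\chi]\rangle$ is bounded and, letting $\kappa\downarrow0$, we find $\langle G[\chi]\rangle\to G[\psi]$.

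Sets of bounded $G_+$ are compact in $L^2$. The $L^2$ distance from $\chi$ to the circle $e^{i\theta}\psi$ therefore tends to zero in probability. Moreover, the component of $\xi$ along any fixed vector vanishes in the limit.

Next we remove the thermal cloud from the Ward identity. Let $P$ project on the levels below a fixed energy $E$, and put $Q=\Pi-P$, $C=Qh^{-1}$ and $p=Pv$. Then $\sqrt g\,y=p+q$ with $q=\sqrt g\,Qy$, and equation (\ref{HF}) gives
\[
\langle(q|q)\rangle=\langle(v|Qv)\rangle-gT\,\Tr C+gT\,\Tr\!\left[C^2\big(2\langle|v({\bf x})|^2\rangle-\mu\big)\right].
\]
The last trace is bounded from above, because $h^{-2}({\bf x},{\bf x})$ and $\langle(v|v)\rangle$ are bounded. In addition, $gT\,\Tr C=\langle(\xi|Q\xi)\rangle$, and the cross term $(\xi|Q\chi)$ vanishes in the limit by equation (\ref{xi}). Thus
\begin{equation}\label{q}
\limsup\langle(q|q)\rangle\le\limsup\langle(\chi|Q\chi)\rangle=O(1/E).
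\end{equation}

Let $\alpha_x$ and $s_x$ be multiplication by $\gamma/(1+\gamma^2)$ and $1/(1+\gamma^2)$. These are the strong limits of $\alpha$ and $s$ for $\Lambda\to\infty$. We put $\nu=(\psi|\alpha_x\psi)$ and $R=\nu/g$, and choose
\[
f=\zeta(p)\exp\left\{i\ell\left[\arg(\alpha_x\psi|p)-\frac{p\cdot s_xp-P\psi\cdot s_xP\psi}{2\nu}\right]\right\}.
\]
Here $\zeta$ is a smooth $U(1)$ invariant cutoff function. It equals one near the circle $e^{i\theta}P\psi$ and is supported in a small neighbourhood of it. Since $C\nabla f=0$,
\[
\frac Z{\sqrt g}=\nabla_pf-\frac{i\ell}\nu f\,(\alpha J-s)(p+q).
\]
Apart from the term with $q$, this is a bounded and equicontinuous function of the finite-dimensional variable $p$, which concentrates on the circle. There its norm tends to
\[
|\ell|\left|\frac{JP\alpha_x\psi}{(\alpha_x\psi|P\psi)}-\frac{Ps_xP\psi}\nu-\frac{(\alpha_xJ-s_x)P\psi}\nu\right|,
\]
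which vanishes for $E\to\infty$. Together with equation (\ref{q}), this shows that $\delta\to0$ if we first take the limit (\ref{limit}) and then let $E\to\infty$. Furthermore, $\|f-e^{i\ell\Theta}\|\to0$, where $\Theta=\arg(\psi|\phi)$.

Equation (\ref{first}) therefore proves that in the limit (\ref{limit}), for every integer $\ell$,
\begin{equation}\label{trap}
\sup_{t\ge0}\big\|e^{t\cL}e^{i\ell\Theta}-e^{-\ell^2Dt}e^{i\ell\Theta}\big\|\to0,\qquad
\frac1D=\frac2T\int d{\bf x}\,\frac{\gamma({\bf x})\,n_0({\bf x})}{1+\gamma^2({\bf x})} .
\end{equation}
Iterating this with the Markov property shows that all finite-dimensional distributions of $\Theta(t/D)$ converge to those of a Brownian motion on the circle with variance $2t$. For constant $\gamma$ we recover equation (\ref{ST}). The thermal cloud drops out at this order, although it is macroscopic.

\subsection{Thermodynamic limit}\label{TL}
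We now keep $g$ and $T$ fixed and let the gas become large. We use a periodic cubic lattice with even side $L$, volume $V=L^3$, constant $\gamma$, and $\epsilon_{\bf k}=\sum_j(2-2\cos k_j)$. The Fourier amplitudes are $a_{\bf k}$, with $N_{\bf k}=\langle|a_{\bf k}|^2\rangle$. We write $\phi_{\bf x}=c+\phi'_{\bf x}$, where $c=a_0/\sqrt V$ has the phase $\Theta$. We also abbreviate $\int_{\bf k}=\int d{\bf k}/(2\pi)^3$ and $n_c=\int_{\bf k}T/\epsilon_{\bf k}$.

We need two known facts. First, the pressure has a thermodynamic limit \cite{lp} that is convex in $\mu$. We exclude the countably many $\mu$ at which it is not differentiable. The exponential Chebyshev inequality then shows that $(\phi|\phi)/V$ converges, in every moment, to a constant density $n$. From $h_{\rm HF}\ge0$ we have $n\ge\mu/2g$.

Second, gaussian domination \cite{fss} states that for every field $b$ with zero spatial average
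\begin{equation}\label{GD}
\langle e^{b\cdot\phi}\rangle\le e^{T(b|h^{-1}b)/4}.
\end{equation}
In particular, $N_{\bf k}\le T/\epsilon_{\bf k}$, and $\phi'_{\bf x}$ is of order $\sqrt T$ in every moment, uniformly in $V$. Averaging equation (\ref{GD}) over a gaussian $b$ gives
\[
\langle e^{\lambda(\phi'|\phi')}\rangle\le\prod_{{\bf k}\ne0}\Big(1-\frac{\lambda T}{\epsilon_{\bf k}}\Big)^{-1}.
\]
We take $\lambda=\epsilon_{\rm min}/2T$, with $\epsilon_{\rm min}\sim L^{-2}$ the smallest nonzero energy. Since $\sum_{{\bf k}\ne0}(\epsilon_{\rm min}/\epsilon_{\bf k})^2$ is bounded in three dimensions, the product is $e^{\lambda V(n_c+o(1))}$. As $\lambda V\sim L$, we conclude that for every $\kappa>0$
\begin{equation}\label{c}
{\rm Prob}\big(|c|^2<n-n_c-\kappa\big)\to0 .
\end{equation}

Suppose now that $n>n_c$, which is guaranteed if $\mu>2gn_c$. We apply equation (\ref{tau}) to the regularized phase factor $u\propto c/\max(|c|,c_0)$, with $c_0^2=(n-n_c)/2$. Before normalization, $V|\nabla u|^2$ equals $1/|c|^2$ for $|c|>c_0$ and $2/c_0^2$ otherwise. The normalization tends to one, so $\limsup V\|\nabla u\|^2\le1/(n-n_c)$. In addition, $\|u\phi\|_\alpha^2/V\to\alpha n$ and $\|S\nabla u\|^2=o(V)$. We have thus found that
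\begin{equation}\label{volume}
\frac{2\alpha}T(n-n_c)\le\liminf_{V\to\infty}\frac\tau V\le\limsup_{V\to\infty}\frac\tau V\le\frac{2\alpha}T\,n
\end{equation}
for every coupling and every damping. This extends the type of bound found by Zane and Lucas \cite{zl} to local interactions, and includes the Hamiltonian part of the dynamics.

\subsection{Beyond the linearized theory}
The two bounds in equation (\ref{volume}) differ by a relative amount of order $T$. We now close this gap, for fixed $\mu,g,\gamma>0$ and small $T$. In this subsection the order symbols refer to the limit $V\to\infty$, and their constants do not depend on $T$. For fluctuating quantities they hold in every moment.

We begin with the condensate. The identity $\langle a_0^*\,\partial F/\partial a_0^*\rangle=T$ and $\sum_{\bf x}\phi'_{\bf x}=0$ show that
\[
\big|\langle|c|^2(g|c|^2-\mu)\rangle\big|\le T/V+K\langle|c|^2|\phi'_{\bf x}|^2+|c||\phi'_{\bf x}|^3\rangle
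\]
for a constant $K$. Since $|c|^2=n+O(T)$ and $n\ge\mu/2g$, it follows that both $n$ and $|c|^2$ equal $\mu/g+O(T)$.

In the Ward identity we take $C_{\bf k}=1/(\epsilon_{\bf k}+\mu)$ for ${\bf k}\ne0$ and $C_0=0$, and we put $B=\mu C$. Then $y=c+C(2\mu\phi'-g|\phi_{\bf x}|^2\phi)$. Expanding the cubic term in $\phi'$ gives
\begin{equation}\label{y}
y=c-e^{2i\Theta}B\phi'^*+\rho,\qquad(\rho|\rho)/V=O(T^2).
\end{equation}
Indeed, $C$ is bounded and annihilates constants, and the terms collected in $\rho$ are $C$ applied to a field of size $\big|g|c|^2-\mu\big||\phi'_{\bf x}|+|c||\phi'_{\bf x}|^2+|\phi'_{\bf x}|^3$. We choose $R=\alpha\langle(y|y)\rangle$. According to equation (\ref{HF}),
\begin{equation}\label{yk}
\langle|y_{\bf k}|^2\rangle=N_{\bf k}-TC_{\bf k}+O(T^2)
\end{equation}
uniformly in ${\bf k}$, so that
\begin{equation}\label{R}
\frac R{\alpha V}=n_*+O(T^2),\qquad n_*\equiv n-\int_{\bf k}\frac T{\epsilon_{\bf k}+\mu}.
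\end{equation}

The corresponding eigenfunction contains a pair of Bogoliubov excitations:
\begin{gather*}
f=\zeta(|c|^2)\,e^{i(\Theta+S/R)},\qquad
S=-\frac{sV}2\Big(|c|^2-\frac\mu g\Big)+{\rm Re}\big[(s+i\alpha)\Omega\big],\\
\Omega=\frac12e^{-2i\Theta}\sum_{\bf x}\phi'_{\bf x}(B\phi')_{\bf x}.
\end{gather*}
The smooth function $\zeta$ equals one above $\mu/2g$ and zero below $\mu/4g$. By equation (\ref{c}), the region with $\zeta\ne1$ contributes nothing to the following estimates when $V\to\infty$. The term $C\nabla f=O(V^{-1/2})$ in $X_f$ is also negligible, because $y$ is of order $V^{1/2}$.

At fixed $\Theta$, the gradient of $S$ is $-sc+(s-\alpha J)e^{2i\Theta}B\phi'^*$. Moreover, $\nabla\Theta=Jc/(V|c|^2)$. Hence
\[
\nabla\Big(\Theta+\frac SR\Big)-\frac{(\alpha J-s)y}R
=\frac{Jc}{V|c|^2}\left(1-\frac{\alpha V|c|^2}R+\frac1R\frac{\partial S}{\partial\Theta}\right)-\frac{(\alpha J-s)\rho}R .
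\]
All terms linear in $\phi'$ have cancelled. Since $|\Omega|\le(\phi'|\phi')/2=O(TV)$, the right-hand side has norm $O(T/\sqrt V)$. Up to the negligible terms it equals $Z/(if)$, and therefore $\delta=O(T)$.

For $u=a_0/\sqrt{N_0}$ we also have $d=O(T)$, because $S/R$ and the relative fluctuations of $|c|$ are both $O(T)$. Finally, our choice of $R$ gives
\[
\delta'=\Big\langle(\tilde f^*f-1)\Big(1-\frac{\alpha(y|y)}R\Big)\Big\rangle+o(1)=O(T^2),
\]
since each factor is $O(T)$. We can now use equation (\ref{second}). Replacing $R$ by $\alpha Vn_*$ adds another error $O(T^2)$, because $\sup_t|e^{-Dt}-e^{-D't}|\le|\ln(D/D')|$. We thus arrive at our main result,
\begin{equation}\label{main}
\begin{gathered}
\limsup_{V\to\infty}\ \sup_{t\ge0}\left|\frac{\langle a_0^*(0)a_0(t)\rangle}{N_0}-e^{-Dt}\right|=O(T^2),\\
D=\frac T{2V}\left(\gamma+\frac1\gamma\right)\left[n-\int_{\bf k}\frac T{\epsilon_{\bf k}+\mu}\right]^{-1}.
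\end{gathered}
\end{equation}
To this accuracy $\epsilon_{\bf k}+\mu$ is the Hartree-Fock energy $\epsilon_{\bf k}+2gn-\mu$. The linewidth is therefore set by the total number of atoms minus the Hartree-Fock thermal cloud.

It remains to compare $n_*$ with the true condensate density $n_0$, by which we mean any limit point of $N_0/V$. From equations (\ref{y}) and (\ref{yk}), the Schwarz inequality and $N_{-{\bf k}}=N_{\bf k}$, we find
\[
\frac1V\sum_{{\bf k}\ne0}\big|(1-B_{\bf k}^2)N_{\bf k}-TC_{\bf k}\big|=O(T^{3/2}).
\]
For $\epsilon_{\bf k}\ge T^{1/3}$ we divide by $1-B_{\bf k}^2\ge\epsilon_{\bf k}/(\epsilon_{\bf k}+\mu)$. For the remaining modes we use $N_{\bf k}\le T/\epsilon_{\bf k}$. Both errors are $O(T^{7/6})$, so
\[
n-n_0=\int_{\bf k}\frac{TC_{\bf k}}{1-B_{\bf k}^2}+O(T^{7/6}).
\]
Subtracting the Hartree-Fock cloud gives
\begin{equation}\label{corr}
n_*-n_0=T\int_{\bf k}\frac{\mu^2}{\epsilon_{\bf k}(\epsilon_{\bf k}+\mu)(\epsilon_{\bf k}+2\mu)}+O(T^{7/6}).
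\end{equation}
The line is thus strictly narrower than equation (\ref{ST}) predicts, and the leading relative correction is independent of $\gamma$. The integral has no ultraviolet divergence. If $\mu$ is small compared to the bandwidth, so that $\epsilon_{\bf k}\simeq{\bf k}^2/2m$, the right-hand side reduces to
\begin{equation}
n_*-n_0\simeq\frac{\sqrt2-1}{2\pi}\,m^{3/2}\mu^{1/2}\,T .
\end{equation}

\section{Condensate formation}\label{CF}
Up to now we have considered the global phase. To form a condensate, a gas must also remove spatial variations of its phase. In reference \cite{stoof} a mechanism with a time logarithmic in the system size is contrasted with one that is linear \cite{dms}. Simulations of two-dimensional gases show a crossover to diffusive ordering when damping is added \cite{groszek}. We now derive exact bounds, for constant $\gamma$.

\subsection{Linear response}
For a hermitian one-particle operator $A$, let $j=JA\phi\cdot\nabla F$. If $A$ is a function of position, $j$ is the longitudinal current driven by a phase twist with that profile. With $w=-\cL^{-1}j$ we have
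\[
I\equiv\int_0^\infty dt\,\langle j(t)j(0)\rangle=\cE(w)=T\langle JA\phi\cdot\nabla w\rangle .
\]
As in equation (\ref{split}), we write $JA\phi=(\gamma+J)\nabla S+\gamma(\alpha J-s)A\phi$, now with $S=s\,\phi\cdot A\phi/2$. The first term contributes $2\langle Sj\rangle=2Ts\langle JA\phi\cdot A\phi\rangle=0$. The second gives $I\le2T\alpha\|A\phi\|^2$.

For a lower bound we use $\langle bj\rangle^2=\langle b\cL w\rangle^2\le(T/2\alpha)\|\nabla b\|^2I$, with $b=\phi\cdot A'\phi$. In the eigenbasis of $\langle\phi\phi^\dagger\rangle$, whose eigenvalues are $N_k$, we take the hermitian matrix
\[
A'_{lk}=iA_{lk}\frac{N_k-N_l}{N_k+N_l}.
\]
Then $\langle bj\rangle=T\Sigma$ and $\|\nabla b\|^2=2\Sigma$, where $\Sigma$ is the first sum below. For any trap, therefore,
\begin{equation}\label{GK}
\sum_{k,l}|A_{kl}|^2\frac{(N_k-N_l)^2}{N_k+N_l}\le\frac I{T\alpha}\le\sum_{k,l}|A_{kl}|^2(N_k+N_l).
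\end{equation}

On the lattice of section \ref{TL} we take $A=\cos({\bf k}\cdot{\bf x})$, with $2{\bf k}$ not a reciprocal lattice vector. The first sum is then at least $N_0-3N_{\bf k}$ and the second equals $\langle(\phi|\phi)\rangle$. Partial integration gives $\langle j^2\rangle=Tn_1\epsilon_{\bf k}V$, where $n_1=\langle\phi_{\bf x}^*\phi_{\bf y}\rangle$ for nearest neighbours. From $N_{\bf k}\le T/\epsilon_{\bf k}$ we have $n-T/6\le n_1\le n$ in the limit, and $T/6<n_c$. For $n>n_c$, the integrated relaxation time $\tau_{\bf k}=I/\langle j^2\rangle$ thus obeys
\begin{equation}\label{z}
n-n_c-o(1)\le\frac{n_1\epsilon_{\bf k}}\alpha\,\tau_{\bf k}\le n+o(1),
\end{equation}
uniformly in ${\bf k}$. For the longest wavelengths, $\tau_{\bf k}$ is of order $\alpha L^2$.

\subsection{Nonlinear relaxation}
The lower bound has a counterpart far from equilibrium, which follows from the argument used for thermodynamic speed limits \cite{aurell}. Let $\varrho_t$ be the probability density relative to equilibrium. The excess free energy ${\cal W}=T\langle\varrho_t\ln\varrho_t\rangle\ge0$ obeys
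\[
\dot{\cal W}=-\frac{\gamma T^2}2\Big\langle\frac{|\nabla\varrho_t|^2}{\varrho_t}\Big\rangle .
\]
For $N_0(t)=\langle\varrho_t|a_0|^2\rangle$, equation (\ref{form}) and the Schwarz inequality give $\dot N_0^2\le-2\dot{\cal W}N_0/\alpha$. Integrating, we find
\begin{equation}\label{speed}
t\ge\frac{2\alpha}{{\cal W}(0)}\Big(\sqrt{N_0(t)}-\sqrt{N_0(0)}\Big)^2 .
\end{equation}

As initial state we take the equilibrium field multiplied by $e^{i\vartheta_{\bf x}}$, where $\vartheta_{\bf x}=z\cos(2\pi x_1/L)$ and $z\simeq2.405$ is the first zero of the Bessel function $J_0$. This state has exactly the equilibrium density fluctuations. The spatial average of $e^{i\vartheta}$ tends to zero, so $N_0(0)=o(V)$. Its excess free energy is
\[
{\cal W}(0)=2n_1\sum_{\rm bonds}\big[1-\cos(\vartheta_{\bf x}-\vartheta_{\bf y})\big]\le2\pi^2z^2nL\,(1+o(1)).
\]
Putting a fraction $\kappa$ of the atoms into the zero-momentum state therefore takes at least the time
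\begin{equation}
t=\frac{\alpha\kappa}{\pi^2z^2}\,L^2\,(1+o(1)).
\end{equation}
For a gas in contact with a fixed reservoir, neither a logarithmic nor a linear law can thus bound the formation time for all initial states.

\section{Outlook}
We have seen that the slow phase dynamics of the strong-coupling Fokker-Planck equation is determined, with controlled errors, by equal-time properties of the gas. Several questions remain open. At a fixed temperature in the thermodynamic limit, we have proved exponential decay only up to the error $O(T^2)$. The constant in this error depends on $\gamma$, so equation (\ref{main}) does not cover the limit $\gamma\to0$ at fixed $T$, where the Hamiltonian conservation laws should become important. We have also treated a classical field with a cutoff and a static reservoir. The coupling to the quantum Boltzmann equation, and the complete evolution after a quench from the normal state, require further work. Since the Ward identities use only the symmetry of the free energy, we expect them to be useful for multicomponent condensates as well.

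\end{document}
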